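\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\para}[1]{\par\medskip\refstepcounter{subsection}%
  \noindent\textbf{(\thesubsection) #1.}\ }
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{center}
{\scshape\LARGE On the Frobenius strata\\[3pt] in characteristic two}\\
\medskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $2$ and a smooth
connected projective curve $X$ over $k$, of genus $g\ge2$, with Frobenius
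morphism $F$. A semi-stable bundle $V$ on $X$ can have an unstable
pull-back $F^*V$, and the amount of instability stratifies the moduli
space $\Mbar$ of semi-stable bundles of rank $2$ and degree $d$. For
$j\ge1$, let $\M_j\subset\Mbar$ be the locus where $F^*V$ has a quotient
line bundle of degree at most $d-j$.

After the work of \cite{JX} and \cite{LP} in genus $2$, these loci were
determined in every genus by Joshi, Ramanan, Xia and Yu
\cite[4.2--4.7]{JRXY}; see also \cite{YX}. Put $l=g-1-j$. Their main
theorem says that $\M_j$ consists of the sub-modules of co-length $l$ of
the bundles $F_*L$, where $L$ is a line bundle of degree $d-j$, and that
these sub-modules are stable. For $1\le j\le g-1$, the locus $\M_j$ is
closed and irreducible of dimension $g+2l$, and its part with a given
determinant is closed and irreducible of dimension $2l$. So the whole
destabilized locus $\M_1$ has dimension $3g-4$. This note gives a simpler
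proof of that theorem. The full statements are Theorems
\ref{classification} and \ref{strata}.

The proof in \cite{JRXY} goes through the geometry of a relative Quot
scheme. It uses the cycle morphism to a symmetric power of $X$, the
irreducibility of punctual Quot schemes (proved in \cite[Lemma 5.2]{MX}
by a degeneration of orbits), and a fiberwise criterion for
irreducibility. It then constructs the open subscheme on which the map to
$\Mbar$ is injective and computes its fibers over reduced divisors. A
further argument deals with fixed determinant. The later extensions to
other ranks and characteristics in \cite{JP} and \cite{Li} also work with
Quot schemes, and the recent paper \cite{LZ} quotes the theorem from
\cite{JRXY}.

We replace all of these steps by one family and one example. Start from a
line bundle $N$, add $l$ points to it, take the direct image, and make
one elementary modification at each of the same $l$ points. The choices
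form a tower of $\mathbb P^1$-bundles which maps onto $\M_j$, so $\M_j$
is closed and irreducible. The added points and the modifications cancel
in the determinant, so fixing the determinant just means fixing $N$.
Finally, a bundle modeled on the cusp $k[[t^2,t^{2l+1}]]$ has exactly one
preimage in the tower. This one bundle gives both dimensions and shows
that the stratum is non-empty.

The adjunction argument of \S3 is that of \cite[4.2--4.4]{JRXY}; it was
already short, and we include it in full. Towers of elementary
modifications are a standard tool (see \cite{La} and \cite[\S3.1]{HP}),
and Li and Zhang \cite{LZ} use modifications at one point to find
rational curves in $\M_{g-2}$. Our twist by $l$ points comes from the
determinant formula in \cite[4.7]{JRXY}, and cyclic quotients like the
one in our example form the dense orbit in \cite{MX}. What we add is the
argument of \S4, which obtains the geometry of the strata from the
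twisted tower and a single fiber. The other topics of \cite{JRXY} (the
Gunning bundle, strictly semi-stable pull-backs, higher rank, pre-opers)
are not discussed.

\section{Generalities}

\para{Notations}\label{notations}
Points are closed points. The absolute Frobenius is not $k$-linear, which
matters in families. We therefore write $Y$ for the scheme $X$ with the
$k$-structure that makes $F:Y\to X$ a $k$-morphism. This changes neither
sheaves, degrees, stability nor the genus. The morphism $F$ is finite,
flat of degree $2$, and the identity on points. If $t$ is a uniformizer
at $y\in Y$ and $A=\OO_{X,F(y)}$, then $t^2$ is a uniformizer of $A$ and
$\OO_{Y,y}=A\oplus At$.

The letter $V$ denotes a bundle of rank $2$ and degree $d$ on $X$. Let
$s(V)$ be the minimum of $d-2\deg M$ over all line bundles $M\subset V$.
Stability of $V$ means $s(V)>0$, and semi-stability means $s(V)\ge0$.

\para{Instability of the pull-back}\label{index}
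Put $\nu(V)=0$ if $F^*V$ is semi-stable. Otherwise $F^*V$, which has
degree $2d$, has a quotient line bundle of degree $d-j$ with $j\ge1$, and
we put $\nu(V)=j$. The Harder--Narasimhan polygon of $F^*V$ then has its
break at $(1,d+j)$. The next lemma shows that $\nu$ is well defined.

\begin{lemma}
Let $q:F^*V\to L$ be a surjection onto a line bundle of degree $d-j$,
with $j\ge0$. Every map from $F^*V$ to a line bundle of degree less than
$d+j$ factors through $q$. Consequently $\nu(V)=j$.
\end{lemma}

\begin{proof}
Such a map vanishes on $\ker q$, which is a line bundle of degree $d+j$.
In particular, a quotient line bundle of $F^*V$ of degree less than $d$
is a quotient of $L$, hence is $L$ itself.
\end{proof}

\para{Direct images}\label{direct}
Let $L$ be a line bundle on $Y$. Since $\chi(F_*L)=\chi(L)$, and since
$F_*(L(y))/F_*L\simeq k(F(y))$ for $y\in Y$, we have
\begin{equation}\label{det}
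\deg F_*L=\deg L+g-1,\qquad
\det F_*(L(y))\simeq(\det F_*L)(F(y)).
\end{equation}
Thus $\det F_*\OO_Y(D)\simeq(\det F_*\OO_Y)(F(D))$ for every divisor $D$.
On the underlying scheme, $D\mapsto F(D)$ is the identity. Hence
$N\mapsto\det F_*N$ is a bijection from
\[
J=\Pic^{d-g+1}(Y)
\]
to $\Pic^d(X)$. Recall that $J$ is a smooth irreducible projective
variety of dimension $g$, and that $J\times Y$ carries a Poincar\'e line
bundle.

\para{The moduli space}\label{moduli}
We use only the basic properties of $\Mbar$ \cite{Se}. It is projective,
its points are the $S$-equivalence classes of semi-stable bundles, a
stable bundle is alone in its class up to isomorphism, and a family of
semi-stable bundles defines a morphism from its base to $\Mbar$.

Let $\M_j\subset\Mbar$ be the set of classes of semi-stable $V$ with
$\nu(V)\ge j$, so that $\M_0=\Mbar$. For $\xi\in\Pic^d(X)$, let
$\M_j(\xi)\subset\M_j$ be the subset where $\det V\simeq\xi$. The
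\emph{Frobenius strata} are the sets $\M_j\smallsetminus\M_{j+1}$.

\section{The destabilized bundles}

\para{Classification}\label{classification}
A sub-module $V\subset F_*L$ is said to \emph{generate} $L$ if the
adjoint map $F^*V\to L$ is surjective. Automorphisms of $L$ are scalars
and preserve every sub-module of $F_*L$, so we may speak of these
sub-modules when $L$ is given only up to isomorphism.

\begin{theorem}
Let $j\ge1$ and $l=g-1-j$.
\begin{itemize}
\item[\rm(i)] A bundle $V$ is semi-stable with $\nu(V)\ge j$ if and only
if it embeds in $F_*L$ for some line bundle $L$ of degree $d-j$. In that
case the co-length is $l$ and $s(V)\ge j$. In particular $j\le g-1$ and
$V$ is stable.
\item[\rm(ii)] The map $(L,V)\mapsto V$ is a bijection onto
$\M_j\smallsetminus\M_{j+1}$ from the set of pairs in which
$L\in\Pic^{d-j}(Y)$ and $V\subset F_*L$ is a sub-module of co-length $l$
generating $L$.
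\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\deg L=d-j$. A line bundle $M\subset F_*L$ has a non-zero
adjoint map $F^*M\to L$, so
\begin{equation}\label{bound}
2\deg M\le d-j.
\end{equation}
If $V\subset F_*L$, then $s(V)\ge j$ by \eqref{bound}, and the co-length
is $l$ by \eqref{det}. The image of $F^*V\to L$ is a line bundle of
degree at most $d-j$, so $\nu(V)\ge j$.

Conversely, let $V$ be semi-stable with $\nu(V)\ge j$. Embed the quotient
of $F^*V$ of degree $d-\nu(V)$ in a line bundle $L$ of degree $d-j$. The
adjoint map $V\to F_*L$ is non-zero. If it were not injective, its image
would be a quotient line bundle of $V$, of degree less than $d/2$ by
\eqref{bound}. Semi-stability excludes this.

(ii) Each pair has $\nu(V)=j$ by Lemma \ref{index}. When $\nu(V)=j$, the
embedding just constructed generates $L$, so the map is onto. Let
$(L,V)$ and $(L',V')$ be pairs with $V\simeq V'$. By Lemma \ref{index},
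the surjection $F^*V\simeq F^*V'\to L'$ factors through a map
$\alpha:L\to L'$, which must be an isomorphism. By adjunction,
$F_*\alpha$ carries $V$ onto $V'$.
\end{proof}

\begin{remark}
As $s(V)\equiv d\pmod 2$, the bound in (i) improves to $s(V)\ge j+1$ when
$d-j$ is odd.
\end{remark}

\section{The geometry of the strata}

\para{Elementary modifications}\label{modification}
A sub-module of a bundle $E$ with quotient $k(x)$ amounts to a
one-dimensional quotient of the fiber of $E$ at $x$. Here is the same
fact in a family.

\begin{lemma}
Let $S$ be a smooth variety, $\E$ a bundle of rank $2$ on $S\times X$,
and $x:S\to X$ a morphism. There are a $\mathbb P^1$-bundle $S'\to S$ and
a bundle $\E'$ on $S'\times X$ such that, as $s'$ runs through the fiber
over $s\in S$, the restriction $\E'_{s'}$ runs once through the
sub-modules of $\E_s$ with quotient $k(x(s))$.
\end{lemma}

\begin{proof}
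Let $S'$ be the bundle of rank-one quotients of $(\id,x)^*\E$. The graph
$\Gamma\subset S'\times X$ of $S'\to S\to X$ is a divisor isomorphic to
$S'$. The pull-back of $\E$ to $S'\times X$ surjects onto the
tautological line bundle on $\Gamma$; let $\E'$ be the kernel. Near a
point of $\Gamma$, choose an equation $h$ of $\Gamma$ and a basis
$e_1,e_2$ of the pull-back with $e_1$ in the kernel. Then $e_1,he_2$ is a
basis of $\E'$. Since $h$ restricts to a uniformizer on $\{s'\}\times X$,
the restriction $\E'_{s'}$ is the sub-module of $\E_s$ defined by $s'$.
\end{proof}

\para{The family}\label{family}
Let $1\le j\le g-1$ and $l=g-1-j$. A \emph{chain} consists of $N\in J$,
points $y_1,\dots,y_l\in Y$ (repetitions allowed), and sub-modules
\[
F_*\bigl(N(y_1+\dots+y_l)\bigr)=E_0\supset E_1\supset\dots\supset E_l,
\qquad E_{i-1}/E_i\simeq k(F(y_i)).
\]
By \eqref{det}, adding $y_i$ twists the determinant by $F(y_i)$, and the
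$i$-th modification undoes this twist. Therefore
\begin{equation}\label{cancel}
\det E_l\simeq\det F_*N.
\end{equation}

On $J\times Y^l\times Y$, twist the Poincar\'e bundle by the $l$ divisors
$\{y=y_i\}$, where $y$ is the last coordinate. Its direct image under the
finite flat morphism $\id\times F$ is a bundle on $J\times Y^l\times X$
whose restrictions to the copies of $X$ are the bundles $E_0$. Now apply
Lemma \ref{modification} successively with $x=F(y_1),\dots,F(y_l)$. We
obtain a tower of $l$ $\mathbb P^1$-bundles
\[
T\longrightarrow J\times Y^l
\]
whose points are the chains, together with a bundle on $T\times X$ whose
restrictions are the $E_l$. So $T$ is irreducible and projective of
dimension $g+2l$. Its fiber $T_N$ over $N\in J$ is a tower over $Y^l$,
hence is irreducible and projective of dimension $2l$.

The line bundle $N(y_1+\dots+y_l)$ has degree $d-j$. By Theorem
\ref{classification}, each $E_l$ is stable and lies in $\M_j$. Let
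$f:T\to\Mbar$ be the morphism defined by the $E_l$.

\begin{proposition}
We have $f(T)=\M_j$, and $f(T_N)=\M_j(\xi)$ for $\xi=\det F_*N$.
\end{proposition}

\begin{proof}
Given $V\in\M_j$, embed it with co-length $l$ in some $F_*L$, and choose
a composition series of $F_*L/V$. Its factors are
$k(F(y_1)),\dots,k(F(y_l))$ for some $y_i\in Y$. With
$N=L(-y_1-\dots-y_l)$, this is a chain ending in $V$. The second equality
follows from \eqref{cancel}, because $\det F_*N$ determines $N$.
\end{proof}

\para{A bundle with only one chain}\label{cusp}
Here we allow $j=0$ as well.

\begin{lemma}
Let $0\le j\le g-1$ and $N\in J$. There is a semi-stable $V$ with
$\nu(V)=j$ and $\det V\simeq\det F_*N$. For $j\ge1$, it can be chosen so
that $f^{-1}(V)$ is a single point, which lies in $T_N$.
\end{lemma}

\begin{proof}
Choose $y\in Y$, with $t$ and $A$ as in \ref{notations}. Put $l=g-1-j$
and $L=N(ly)$, and let $u$ be a generator of $L$ at $y$. Let
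$V\subset F_*L$ be equal to $F_*L$ away from $F(y)$, with stalk
\[
Au\oplus At^{2l+1}u\ \subset\ Au\oplus Atu
\]
at $F(y)$. Then $F_*L/V\simeq A/(t^{2l})$ has length $l$, so
$\det V\simeq\det F_*N$ by \eqref{det}. The stalk contains $u$, so $V$
generates $L$, and $\nu(V)=j$ by Lemma \ref{index}. If $j=0$, then $F^*V$
is semi-stable, and hence so is $V$.

Let $j\ge1$. Then $V$ is stable by Theorem \ref{classification}. Take any
chain $(N',y'_i,E'_i)$ with $E'_l\simeq V$; one exists by Proposition
\ref{family}. Put $L'=N'(y'_1+\dots+y'_l)$. The sub-module $E'_l$
generates $L'$, since otherwise $\nu(V)>j$. Theorem
\ref{classification}(ii) gives $(L',E'_l)=(L,V)$. But $A/(t^{2l})$ has
only one composition series. Hence the $E'_i$ are determined, every
$y'_i$ equals $y$, and $N'=L(-ly)=N$.
\end{proof}

\para{Irreducibility and dimension}\label{strata}
Fixed and varying determinant can now be treated together.

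\begin{theorem}
Let $\xi\in\Pic^d(X)$.
\begin{itemize}
\item[\rm(i)] For $j\ge0$, each of $\M_j\smallsetminus\M_{j+1}$ and
$\M_j(\xi)\smallsetminus\M_{j+1}(\xi)$ is non-empty if and only if
$j\le g-1$.
\item[\rm(ii)] For $1\le j\le g-1$, the sets $\M_j$ and $\M_j(\xi)$ are
irreducible and closed in $\Mbar$, hence are projective varieties, and
\[
\dim\M_j=g+2(g-1-j),\qquad \dim\M_j(\xi)=2(g-1-j).
\]
\end{itemize}
Taking $j=1$ gives $\dim\M_1=3g-4$ and $\dim\M_1(\xi)=2g-4$.
\end{theorem}

\begin{proof}
By \ref{direct}, $\xi=\det F_*N$ for some $N\in J$. Part (i) follows from
Lemma \ref{cusp} and Theorem \ref{classification}(i).

By Proposition \ref{family}, $\M_j$ and $\M_j(\xi)$ are the images of the
irreducible projective varieties $T$ and $T_N$, so they are irreducible
and closed. Every fiber of a surjective morphism $Z\to Z'$ of irreducible
varieties has dimension at least $\dim Z-\dim Z'$ \cite[I.8]{Mu}. By
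Lemma \ref{cusp}, both $T\to\M_j$ and $T_N\to\M_j(\xi)$ have a one-point
fiber. Hence $\dim\M_j=\dim T$ and $\dim\M_j(\xi)=\dim T_N$.
\end{proof}

It follows that, for $1\le j\le g-1$, the stratum
$\M_j\smallsetminus\M_{j+1}$ is open and dense in $\M_j$, and so is
irreducible of the same dimension. The same holds with determinant $\xi$.

\begin{remark}
In \cite[4.5]{JRXY} the classification is also phrased in terms of the
relative Quot scheme $\Q_l\to\Pic^{d-j}(Y)$ of all pairs
$(L,V\subset F_*L)$ of co-length $l$. To recover that form, note that by
Theorem \ref{classification} the universal sub-module defines a morphism
$\Q_l\to\Mbar$ with image $\M_j$. The generating pairs form the inverse
image of the open set $\Mbar\smallsetminus\M_{j+1}$, and they map
bijectively onto $\M_j\smallsetminus\M_{j+1}$. The scheme-theoretic image
is $\M_j$ with its reduced structure, because $\Q_l$ is reduced. Indeed,
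the relative Quot scheme of a flat family is smooth over the base at a
quotient $C$ with kernel $V$ whenever $\operatorname{Ext}^1(V,C)=0$
\cite[\S5]{Gr}, and here this group is $H^1(X,V^*\otimes C)$ with $C$
torsion. Nothing above depends on this remark.
\end{remark}

\para{Examples}
For $l=0$ we have $T=J$. Thus $\M_{g-1}$ consists of the bundles $F_*N$,
and $\M_{g-1}(\xi)$ is one point. The two slopes of $F^*F_*N$ differ by
$2g-2$, so the bound of \cite[Theorem 3.1]{Su} is attained in rank $2$.

For $l=1$ and $g\ge3$, the variety $T_N$ is a ruled surface over $Y$. The
sub-module $E_1$ fails to generate $N(y_1)$ exactly when $E_1=F_*N$, and
these chains form a section. So $f$ contracts that section to the point
$\M_{g-1}(\xi)$, and maps its complement bijectively onto
$\M_{g-2}(\xi)\smallsetminus\M_{g-1}(\xi)$.

\begin{thebibliography}{JRXY}
\small

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Techniques de construction et
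th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas
de Hilbert}, S\'eminaire Bourbaki, exp.~221 (1960/61).

\bibitem[HP]{HP} V. Hoskins and S. Pepin Lehalleur, \emph{A formula for
the Voevodsky motive of the moduli stack of vector bundles on a curve},
arXiv:1809.02150.

\bibitem[JP]{JP} K. Joshi and C. Pauly, \emph{Hitchin--Mochizuki
morphism, opers and Frobenius-destabilized vector bundles over curves},
arXiv:0912.3602.

\bibitem[JRXY]{JRXY} K. Joshi, S. Ramanan, E. Z. Xia and J.-K. Yu,
\emph{On vector bundles destabilized by Frobenius pull-back}, Compositio
Math. \textbf{142} (2006), 616--630. Section numbers refer to
arXiv:math/0208096.

\bibitem[JX]{JX} K. Joshi and E. Z. Xia, \emph{Moduli of vector bundles
on curves in positive characteristics}, Compositio Math. \textbf{122}
(2000), 315--321.

\bibitem[La]{La} G. Laumon, \emph{Correspondance de Langlands
g\'eom\'etrique pour les corps de fonctions}, Duke Math. J. \textbf{54}
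(1987), 309--359.

\bibitem[Li]{Li} L. Li, \emph{Frobenius stratification of moduli spaces
of rank $3$ vector bundles in positive characteristic $3$, I}, Trans.
Amer. Math. Soc. \textbf{372} (2019), 5693--5711.

\bibitem[LP]{LP} Y. Laszlo and C. Pauly, \emph{The action of the
Frobenius map on rank $2$ vector bundles in characteristic $2$},
arXiv:math/0005044.

\bibitem[LZ]{LZ} L. Li and H. Zhang, \emph{Hecke curves in Frobenius
strata of moduli space of rank $2$ vector bundles}, arXiv:2602.09879.

\bibitem[Mu]{Mu} D. Mumford, \emph{The red book of varieties and
schemes}, Lecture Notes in Math. \textbf{1358}, Springer, 1988.

\bibitem[MX]{MX} E. Markman and E. Z. Xia, \emph{The moduli of flat
$\mathrm{PU}(p,p)$-structures with large Toledo invariants},
arXiv:math/0009203.

\bibitem[Se]{Se} C. S. Seshadri, \emph{Fibr\'es vectoriels sur les
courbes alg\'ebriques}, Ast\'erisque \textbf{96} (1982).

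\bibitem[Su]{Su} X. Sun, \emph{Remarks on semistability of $G$-bundles in
positive characteristic}, Compositio Math. \textbf{119} (1999), 41--52.

\bibitem[YX]{YX} J.-K. Yu and E. Z. Xia, \emph{Frobenius pull-back and
stability of vector bundles in characteristic $2$}, arXiv:math/0111068.

\end{thebibliography}

\end{document}
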